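\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lone}{\mathbb{L}\langle 1\rangle}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\sAut}{\mathrm{sAut}}
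\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\del}{\partial}
\newcommand{\xra}{\xrightarrow}

\title{Infinite structure sets with finite manifold sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq 5$ we construct a closed manifold which has infinite structure set and is determined up to homeomorphism by its homotopy type. We find exactly the dimensions in which the structures can have infinitely many normal invariants. This answers questions of Crowley, Macko and Weinberger. We also disprove the conjecture of Crowley and Macko on the smooth manifold set.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented topological manifold of dimension $n\geq5$ with fundamental group $\pi$. Its \emph{manifold set} $\sM(M)$ consists of the closed manifolds homotopy equivalent to $M$, taken up to homeomorphism. Surgery theory approaches this set through the simple structure set $\sS^s(M)$ and the exact sequence of abelian groups
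\[
L^s_{n+1}(\Z\pi)\xra{~\omega~}\sS^s(M)\xra{~\eta~}\sN(M)\xra{~\theta~}L^s_n(\Z\pi).
\]
Let $\sAut(M)$ be the group of homotopy classes of simple self-equivalences of $M$, and let $\sAut_\pi(M)$ be the subgroup of those inducing the identity on $\pi$. As in Crowley and Macko \cite{CM}, the \emph{simple} and the \emph{polarised} manifold sets are
\[
\sM^s(M):=\sS^s(M)/\sAut(M),\qquad \sM^s_\pi(M):=\sS^s(M)/\sAut_\pi(M).
\]
All our examples have torsion-free fundamental group with $\Wh(\pi)=0$. For them we omit decorations, and there are surjections $\sS(M)\to\sM_\pi(M)\to\sM(M)$.

Crowley and Macko asked when an infinite structure set forces an infinite manifold set. The structure set is infinite if either $\im(\eta)$ or $\im(\omega)$ is. They proved that $|\im(\eta)|=\infty$ implies $|\sM^s(M)|=\infty$ if $M$ is simply connected or satisfies one of three other hypotheses \cite[Theorems 1.4 and 1.5]{CM}. In the opposite direction they proved the following.

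\begin{thm}[{\cite[Theorem 1.6 and Section 5]{CM}}]\label{thm:CM}
For $n=4k+2\geq6$ there is an $n$-manifold $M$ with $|\im(\omega)|=\infty$, $|\im(\eta)|<\infty$ and $|\sM_\pi(M)|=1$.
\end{thm}

They left open the following problems, the second of which is due to Weinberger.

\begin{ques}[{\cite[Questions 1.10, 1.11 and Remark 5.9]{CM}}]\label{q:CM}\
\begin{enumerate}
\item Can $\im(\eta)$ be infinite while $\sM^s(M)$ is finite?
\item For $n$ odd, can the orbits of $L^s_{n+1}(\Z\pi)$ be infinite with finite images in $\sM^s(M)$?
\item For $n$ odd or divisible by $8$, can $\sS^s(M)$ be infinite while $\sM^s_\pi(M)$ is finite?
\end{enumerate}
\end{ques}

All three answers are yes. The orbits in (2) are the cosets of $\im(\omega)$, so (2) and (3) are settled by our first result, which extends Theorem \ref{thm:CM} to all dimensions.

\begin{thm}\label{thmA}
For every $n\geq5$ there is a closed oriented $n$-manifold $M$ with $|\im(\omega)|=\infty$ and $|\sM_\pi(M)|=1$.
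\end{thm}

Our second result settles (1). It shows that the extra hypotheses in \cite[Theorem 1.5]{CM} cannot simply be dropped.

\begin{thm}\label{thmB}
For every $n\geq6$ there is a closed oriented $n$-manifold $M$ with
\[|\im(\eta)|=|\im(\omega)|=\infty\qquad\text{and}\qquad|\sM(M)|=1.\]
If $n$ is not divisible by $4$, then $M$ can be chosen with $|\sM_\pi(M)|=1$.
\end{thm}

Both restrictions on $n$ in Theorem \ref{thmB} are necessary. This follows from our third result, which makes no assumption on the fundamental group or the tangent bundle.

\begin{thm}\label{thmC}
Let $M$ be a closed oriented manifold of dimension $n\geq 5$ with $|\eta(\sS^s(M))|=\infty$. Then $n\geq6$, and if $n$ is divisible by $4$ then $|\sM^s_\pi(M)|=\infty$.
\end{thm}

Thus the implication $|\im(\eta)|=\infty\Rightarrow|\sM^s_\pi(M)|=\infty$ holds for all $n$-manifolds if and only if $n=5$ or $4$ divides $n$. With $\sM^s(M)$ in place of $\sM^s_\pi(M)$ it holds only for $n=5$, where it is vacuous.

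\subsection{The smooth manifold set}

For a smooth manifold $N$ let $\sM_{\Diff}(N)$ consist of the closed smooth manifolds homotopy equivalent to $N$, taken up to diffeomorphism. Crowley and Macko conjectured that in dimensions $n\geq5$ the set $\sM_{\Diff}(N)$ is infinite exactly when $\sM(N)$ is \cite[Conjecture 1.8]{CM}, and they proved this for simply connected $N$. The conjecture is false.

\begin{thm}\label{thmD}
For $n=13$, $n=17$ and infinitely many other $n$, there is a closed oriented smooth $n$-manifold $N$ with $\Wh(\pi_1(N))=0$ such that $|\sM(N)|=\infty$ but $|\sM_{\Diff}(N)|<\infty$.
\end{thm}

The manifolds of Theorems \ref{thmA} and \ref{thmB} need not be smoothable. Remark \ref{rem:smooth} gives smooth examples for Question \ref{q:CM}(1) and (2) in all dimensions $n\geq6$.

\subsection{Further discussion}

Manifolds with $\Wh(\pi)=0$ and $|\sM_\pi(M)|=1$ are Borel manifolds in the sense of Kreck and L\"uck \cite{KL}. Chang and Weinberger \cite{CW} showed that the manifold set is infinite if $n=4k-1\geq7$ and $\pi$ has torsion; see also \cite{WY}. So in those dimensions our groups have to be torsion-free. More recent work \cite{NNP,Nic} studies the contribution of Whitehead torsion to manifold sets. We know of no earlier answer to Question \ref{q:CM} or to the conjecture.

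Theorems \ref{thmA} and \ref{thmB} rest on one observation. If a barbell diffeomorphism in the sense of Budney and Gabai \cite{BG} is transferred to a barbell one of whose handles has been replaced by a fake handle, then it becomes a self-equivalence with non-trivial normal invariant. We pass to closed manifolds by the reflection trick of Davis \cite{Dav83,Dav08}. Diffeomorphisms supported in the chambers of such a manifold were recently used for a different purpose in \cite{KLMM}. Like \cite{CM}, we also use pinch maps and boundaries of thickenings. The invariant behind Theorem \ref{thmD} is a mod $p$ version of Weinberger's higher $\rho$-invariant \cite{Wei}, built from the signature of Leichtnam, L\"uck and Kreck \cite{LLK}.

Our examples for Theorem \ref{thmD}, and for Theorem \ref{thmA} when $n=5$ or $4\mid n$, have infinitely generated structure sets. We do not know the answer to the following.

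\begin{ques}
Does the conjecture of Crowley and Macko hold when $B\pi$ is a finite complex? Does it fail in every dimension $n\geq5$ for some $\pi$?
\end{ques}

Section \ref{sec:prelim} collects background. Theorem \ref{thmC} is proved in Section \ref{sec:4k}, Theorems \ref{thmA} and \ref{thmB} in Section \ref{sec:examples}, and Theorem \ref{thmD} in Section \ref{sec:smooth}.

\section{Surgery preliminaries}\label{sec:prelim}

Our references are \cite{Wal99,Ran92}. Let $\LL$ be the periodic quadratic $L$-spectrum of $\Z$, with homotopy groups $L_m=\Z,0,\Z/2,0$ for $m\equiv0,1,2,3$ mod $4$. Let $\Lone$ be its $1$-connective cover. For a connected space $X$ with fundamental group $\pi$ there is an exact sequence of homotopy functors
\[
H_{n+1}(X;\Lone)\to L_{n+1}(\Z\pi)\to\bS_{n+1}(X)\to H_n(X;\Lone)\to L_n(\Z\pi).
\]
For a compact oriented manifold $Z$ of dimension $n\geq5$, a bijection $s\colon\sS_\del(Z)\to\bS_{n+1}(Z)$ identifies this with the surgery exact sequence relative to the boundary \cite[\S18]{Ran92}. The normal invariants $H_n(Z;\Lone)$ are finitely generated, and rationally they are $\bigoplus_{i>0}H_{n-4i}(Z;\Q)$. We use three standard properties.

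\smallskip\noindent
(S1) Let $Z_1,\dots,Z_r\subset Z$ be disjoint submanifolds of codimension $0$. Extending structures by the identity is the homomorphism $\bigoplus\bS_{n+1}(Z_i)\to\bS_{n+1}(Z)$ induced by the inclusions. The same holds for normal invariants.

\smallskip\noindent
(S2) If $g$ is an orientation preserving self-equivalence, then $s(gf)=s(g)+g_*s(f)$ \cite{Ran09}. The version relative to the boundary follows by doubling.

\smallskip\noindent
(S3) Let $g\colon(Z',\del Z')\to(Z,\del Z)$ be a degree one map such that $Z'\to Z$ is a homotopy equivalence. We do not ask for an equivalence of boundaries. Then $g$ is covered by normal bundle data which are unique up to isomorphism. Let $F^m\subset Z$ be a proper connected submanifold with trivialised normal bundle, and suppose that $g|_{\del Z'}$ is a homeomorphism over a neighbourhood of $\del F$. The \emph{splitting invariant} $\spl(g,F)\in L_m$ is the simply connected surgery obstruction of $g^{-1}(F)\to F$. It is invariant under homotopies relative to $\del Z'$. On $\sS_\del(Z)$ it is the homomorphism
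\[
\bS_{n+1}(Z)\to H_n(Z;\Lone)\to\widetilde H_n(S^{n-m};\Lone)=L_m
\]
induced by the Pontryagin--Thom map $Z\to S^{n-m}$ of $F$.
\smallskip

A \emph{Farrell--Jones group} is one which satisfies the $K$- and $L$-theoretic Farrell--Jones conjectures with coefficients in additive categories. CAT(0) groups are Farrell--Jones \cite{BL,Weg}, and the class is closed under subgroups and directed unions. If $G\to H$ is a homomorphism to a torsion-free Farrell--Jones group and the preimage of every cyclic subgroup is Farrell--Jones, then so is $G$ \cite[\S2]{BFL}. Let $\sF$ be the class of Farrell--Jones groups with a finite-dimensional classifying space. For $\pi\in\sF$ we have $\Wh(\pi)=0$, and the assembly map $H_*(B\pi;\LL)\to L_*(\Z\pi)$ is an isomorphism.

\begin{lem}\label{lem:rel}
Let $X$ have the homotopy type of a connected $d$-dimensional complex with $\pi=\pi_1(X)\in\sF$. There is a natural homomorphism $\bS_{n+1}(X)\to H_{n+1}(B\pi,X;\LL)$ which is injective if $d\leq n$ and bijective if $d<n$.
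\end{lem}

\begin{proof}
Since assembly is an isomorphism for $B\pi$, the target is the structure group of $X$ formed with $\LL$ in place of $\Lone$. The comparison map lies in an exact sequence between $H_{n+1}(X;\LL/\Lone)$ and $H_n(X;\LL/\Lone)$. The spectrum $\LL/\Lone$ has no homotopy in positive degrees, so its homology vanishes above degree $d$.
\end{proof}

Throughout, $\Gamma$ denotes Stallings' group \cite{Sta,Bie}, the kernel of the homomorphism $F_2\times F_2\times F_2\to\Z$ which sends all six free generators to $1$. It is finitely presented and belongs to $\sF$. Fix a finite $2$-complex $K$ with $\pi_1(K)=\Gamma$ and put $U:=H_3(B\Gamma,K)$.

\begin{lem}\label{lem:stallings}
The homology of $\Gamma$ is torsion-free, and $H_3(\Gamma)\cong\Z[u^{\pm1}]$, where $u$ generates the quotient $\Z$. The groups $H_i(B\Gamma,K)$ vanish for $i\neq3$. The group $U$ is free abelian of infinite rank, and the Hurewicz map $\pi_2(K)=\pi_3(B\Gamma,K)\to U$ is onto.
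\end{lem}

\begin{proof}
Take for $B\Gamma$ the infinite cyclic cover of a product of three figure eights. Over $\Lambda=\Z[u^{\pm1}]$ its chain complex is $(P\oplus\Lambda[1])^{\otimes3}$, where $P=(u-1\colon\Lambda\to\Lambda)$ resolves $\Z$. Since $P\otimes P\simeq P\oplus P[1]$, the homology is $\Lambda$ in degree $3$ and finitely generated free abelian in lower degrees. The rest follows from the exact sequence of the $2$-connected pair $(B\Gamma,K)$ and the relative Hurewicz theorem.
\end{proof}

\section{Conditions ensuring $|\sM^s_\pi(M)|=\infty$ when $n=4k$}\label{sec:4k}

In this section (co)homology has rational coefficients. For a simple structure $f\colon N\to M$ put $\ell(f):=(f^{-1})^*\sL(N)$, where $\sL$ is the total Hirzebruch class. Write $\ell_i(f)$ for the component in degree $4i$. Rationally, $\eta(f)$ is Poincar\'e dual to $\ell(f)-\sL(M)$ \cite[Remark 18.4]{Ran92}. So the classes $\ell(f)$ form a coset $\sL(M)+I$ of a lattice $I$, and $\im(\eta)$ is infinite if and only if $I\neq0$.

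\begin{proof}[Proof of Theorem \ref{thmC}]
If $n=5$ then $I=0$, because the $\sL$-class of codimension one is a homotopy invariant \cite{Nov}.

Let $n=4k$ and suppose that $\sM^s_\pi(M)$ is finite. We show that $I=0$. Let $c\colon M\to B\pi$ be the classifying map. Fix $f$ and $a,b>0$ with $a+b=k$, and let $x\in H^{4a}(M)$ satisfy $c_*(x\cap[M])=0$. Since $\theta$ factors through $c_*$, a non-zero multiple of $x$ lies in $I$, and we replace $x$ by this multiple. For every $i\in\Z$ there is then a structure $f_i$ with $\ell(f_i)=\ell(f)+ix$.

Up to sign, $\langle\ell_a(f_i)\ell_b(f_i),[M]\rangle$ is a characteristic number of the source of $f_i$, so it takes finitely many values. It is also a polynomial in $i$, whose linear coefficient is $\langle x\,\ell_b(f),[M]\rangle$ if $a\neq b$ and twice this if $a=b$. Hence $\langle\ell_b(f),x\cap[M]\rangle=0$.

Thus $\ell_b(f)$ vanishes on the kernel of $c_*\colon H_{4b}(M)\to H_{4b}(B\pi)$, and so it lies in the image of $c^*$. This image is fixed pointwise by $\sAut_\pi(M)$. Therefore $\ell_b$ factors through the finite set $\sM^s_\pi(M)$ for $0<b<k$. Finally $\ell_k$ is constant by the signature theorem. So $I$ is finite, and hence zero.
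\end{proof}

\section{Examples where $|\sS(M)|=\infty$ but $|\sM(M)|=1$}\label{sec:examples}

We obtain Theorems \ref{thmA} and \ref{thmB} from statements about manifolds with boundary. A \emph{self-equivalence} of such a manifold will always be the identity on the boundary.

\begin{defn}
A \emph{chamber} is a compact connected oriented manifold $Z$ of dimension $n\geq5$ such that $\pi_1(Z)\in\sF$ and $\del Z$ is non-empty and homeomorphic to a simplicial complex. A self-equivalence is \emph{polarised} if it preserves the homotopy class, relative to the endpoints, of every path with endpoints in $\del Z$. We call $Z$ \emph{rigid} if every element of $\sS_\del(Z)$ is represented by a self-equivalence, and \emph{$\pi$-rigid} if these can be taken polarised.
\end{defn}

The two theorems follow from the next three lemmas.

\begin{lem}\label{lem:reflect}
For every $n$-dimensional chamber $Z$ there is a closed oriented $n$-manifold $M$ with $\pi_1(M)\in\sF$ and the following properties.
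\begin{enumerate}
\item $\sS(M)$ is a non-empty finite direct sum of copies of $\sS_\del(Z)$.
\item If $Z$ is rigid then $|\sM(M)|=1$. If $Z$ is $\pi$-rigid then $|\sM_\pi(M)|=1$.
\item Suppose that $2\leq j<n$, that $j\equiv n$ mod $4$, and that some map $S^j\to\del Z$ is non-zero in $H_j(Z;\Q)$. Then $\im(\eta)$ and $\im(\omega)$ are both infinite for $M$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:chamber1}
For every $n\geq6$ there is a rigid $n$-dimensional chamber satisfying the hypothesis of Lemma \ref{lem:reflect}(3). If $4\nmid n$ it can be taken $\pi$-rigid.
\end{lem}

\begin{lem}\label{lem:chamber2}
If $n=5$ or $n=4k\geq8$, there is a $\pi$-rigid $n$-dimensional chamber $Z$ for which $\sS_\del(Z)$ is not finitely generated.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
We use Davis' construction. Choose a flag triangulation $T$ of $\del Z$, and let $A$ be the $\Z/2$-vector space on the vertices of $T$. The \emph{mirror} of a vertex is its closed star in the barycentric subdivision. Put
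\[
M:=(A\times Z)/{\sim},\qquad (a,x)\sim(a+v,x)\text{ if $x$ lies in the mirror of $v$}.
\]
If $Z$ is replaced by the cone on $T$, this formula gives a cubical complex with all vertex links equal to $T$. That complex is covered by the open stars of its vertices, and each punctured star is homeomorphic to $\del Z\times\mathbb R$. So $M$ is a closed manifold even if $T$ is not a PL triangulation. Let $\iota_a\colon Z\to M$ be the inclusion of the $a$th copy, and let $\epsilon\colon A\to\{\pm1\}$ be the homomorphism sending every vertex to $-1$. Orienting the $a$th copy by $\epsilon(a)$ orients $M$. The projection $M\to Z$ is a left inverse of each $\iota_a$.

Let $H=\pi_1(Z)$, let $\widehat Z$ be the mapping cylinder of $Z\to BH$, and put $\widehat M:=(A\times\widehat Z)/{\sim}$. The pair $(\widehat M,M)$ is $2$-connected. By \cite[\S11.1]{Dav08}, $\widehat M$ is aspherical and its fundamental group $\pi$ is a subgroup of $R\rtimes H$. Here $R$ is the right-angled Coxeter group of the preimage $\widetilde T$ of $T$ in the universal cover of $Z$.

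To see that $\pi\in\sF$, it suffices to show that $R\rtimes C$ is Farrell--Jones for each cyclic $C\subset H$. This group is the directed union of the groups $R'\rtimes C$, where $R'$ is generated by finitely many $C$-orbits of vertices. If $C$ is trivial, then $R'$ is a CAT(0) group. If $C=\Z$, assign integer heights equivariantly to the generators of $R'$. Since $\widetilde T$ is locally finite, adjacent generators differ in height by at most some $d\geq1$. Then $R'\rtimes\Z$ is the HNN extension of the Coxeter group on the generators with heights in $[0,d]$, along the shift from $[0,d-1]$ to $[1,d]$. Davis complexes of special subgroups are convex, so this is a CAT(0) group by \cite[II.11.21]{BH}.

(1) Consider the maps
\[
\bigoplus_A\bS_{n+1}(Z)\xra{\sum\iota_{a*}}\bS_{n+1}(M)\longrightarrow H_{n+1}(\widehat M,M;\LL)=\bigoplus_AH_{n+1}(\widehat Z,Z;\LL),
\]
where the equality is excision. By Lemma \ref{lem:rel} the composite is bijective and the second map is injective. So the first map is bijective.

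(2) Remove collars to make the copies of $Z$ disjoint. By (1) and (S1), every structure on $M$ is the extension of structures on these copies. If $Z$ is rigid, it is therefore represented by a self-equivalence of $M$. If the pieces are polarised, this self-equivalence induces the identity on $\pi$.

(3) Let $x\in\bS_{n+1}(Z)$ be the image of a generator of $\bS_{n+1}(S^j)=L_{n-j}=\Z$. Its rational normal invariant is a non-zero multiple of $z:=[S^j]\in H_j(Z;\Q)$. As $Z$ is a retract of $M$, the element $\eta(\iota_{0*}x)$ has infinite order.

By (1), the element $y:=\sum_a\epsilon(a)\iota_{a*}x$ has infinite order. Represent $z$ by a cycle in the barycentric subdivision of $T$. Every simplex of this subdivision lies in the mirror of some vertex $v$, and on that simplex $\iota_a=\iota_{a+v}$. Hence $\sum_a\epsilon(a)\iota_{a*}z=0$, and $\eta(y)$ has finite order. So $\ker(\eta)=\im(\omega)$ is infinite.
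\end{proof}

For the other two lemmas we need two sources of self-equivalences. The first is the main construction.

\begin{lem}\label{lem:fake}
Let $m\geq4$ be even and let $j\geq2$. Let $Z_0$ be a compact smooth oriented $(m+j)$-manifold, and let $\Delta'\subset Z_0$ be a proper $j$-disc with tubular neighbourhood $D^m\times D^j$. One can replace this neighbourhood by a contractible manifold to obtain a compact manifold $Z\simeq Z_0$ with the following property.

Let $F^m\subset Z_0$ be a smooth submanifold as in \textup{(S3)} which misses $D^m\times D^j$, and let $\Phi$ be a diffeomorphism of $Z_0$ fixing the boundary pointwise. Then $Z$ has a self-equivalence $f$ whose splitting invariant is the intersection number
\[
\spl(f,F)=\Phi(F)\cdot\Delta'\in L_m.
\]
\end{lem}

\begin{proof}
Choose a degree one normal map $E\to D^m$ which is a homeomorphism on the boundary and has surgery obstruction $1\in L_m$, with $E$ being $(m/2-1)$-connected. For $m>4$ take the Milnor or Kervaire plumbing. For $m=4$ take Freedman's $E_8$-manifold \cite{Fre} minus an open disc.

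Consider the normal map $E\times S^{j-1}\to D^m\times S^{j-1}$. Its dimension exceeds $m$, so we can do surgery on interior spheres representing a basis of $\pi_{m/2}(E)$. Attach the trace of these surgeries to $E\times D^j$. The result is simply connected and acyclic, hence contractible. It has a normal map to $D^m\times D^j$ which is a homeomorphism over $S^{m-1}\times D^j$. Substituting it for $D^m\times D^j$ gives $Z$ and a degree one normal map
\[
h\colon(Z,\del Z)\to(Z_0,\del Z_0)
\]
such that $Z\to Z_0$ is a homotopy equivalence.

After an isotopy relative to its boundary, $\Phi(F)$ meets $D^m\times D^j$ in discs $D^m\times\{y\}$ with $y$ near $0$. The signed number of these discs is $\Phi(F)\cdot\Delta'$, and over each of them $h$ is the map $E\to D^m$. Hence $\spl(h,\Phi(F))=\Phi(F)\cdot\Delta'$.

The maps $\Phi^{-1}h$ and $h$ agree on $\del Z$. Since $h$ is a homotopy equivalence and $\del Z\subset Z$ is a cofibration, there is a map $f\colon Z\to Z$ which is the identity on $\del Z$ and satisfies $hf\simeq\Phi^{-1}h$ relative to $\del Z$. It is a homotopy equivalence. As $h$ is a homeomorphism over a neighbourhood of $F$, we obtain
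\[
\spl(f,F)=\spl(hf,F)=\spl(\Phi^{-1}h,F)=\spl(h,\Phi(F)).\qedhere
\]
\end{proof}

For $m,j\geq1$ the \emph{barbell} is the boundary connected sum
\[
\sB_{m,j}:=(S^m\times D^j)\,\natural\,(D^m\times S^j),
\]
with cocores $\Delta'=\{*\}\times D^j$ and $\Delta=D^m\times\{*\}$. It is the exterior in $D^{m-1}\times D^2\times D^{j-1}$ of two discs $0\times\{z_1\}\times D^{j-1}$ and $D^{m-1}\times\{z_2\}\times0$. Move the middle of the second disc once around the first in the $D^2$-direction, and extend the isotopy. This gives the \emph{barbell diffeomorphism}, which fixes the boundary and tubes $\Delta$ to the sphere $S^m$ \cite[\S2]{BG}. That sphere can be pushed into the boundary, so its homology class is fixed. Hence $\Phi(\Delta)\cdot\Delta'$ takes every integer value as $\Phi$ runs through the powers of the barbell diffeomorphism.

The second source is Novikov's pinch construction; compare \cite{CH}. Let $Z$ be a compact connected $n$-manifold with non-empty boundary, and let $\alpha\colon S^{n-2}\to Z$. Define $\kappa_\alpha\colon Z\to Z\vee S^n\to Z$ by pinching off an interior ball and mapping $S^n$ by the essential map to $S^{n-2}$ followed by $\alpha$. The manifold $Z$ deforms into the complement of the ball. So $\kappa_\alpha$ is freely homotopic to the identity, and in particular it is a self-equivalence.

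\begin{lem}\label{lem:pinch}
Suppose that $n\geq6$, or that $n=4$ and $Z$ is parallelisable. Then $\spl(\kappa_\alpha,F)=\alpha\cdot F\in\Z/2$ for every proper locally flat $2$-disc $F\subset Z$.
\end{lem}

\begin{proof}
Choose the ball away from $F$. Then $\kappa_\alpha^{-1}(F)$ consists of $F$ and one torus in the ball for each point of $\alpha^{-1}(F)$. With the trivialisation of $\nu_Z$ over the ball, each torus is framed as the non-zero element of the second stable stem, and so has Arf invariant $1$.

It remains to compare this framing with the one given by the bundle map $\nu_Z\to\xi$. If $Z$ is parallelisable, we may use a trivialisation as the bundle map, and the framings agree. In general the difference is the pullback of $\alpha^*\xi$ along a map $\Sigma T^2\to S^{n-2}$. This map is null-homotopic for $n\geq6$.
\end{proof}

Applying Lemma \ref{lem:fake} to $\Delta'\subset\sB_{m,j}$ gives a simply connected manifold
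\[
Z_{m,j}=Y_{m,j}\,\natural\,(D^m\times S^j),\qquad\text{where } Y_{m,j}\simeq S^m.
\]

\begin{lem}\label{lem:barbell}
Let $m\geq4$ be even, and let $j=2$ or let $j\geq3$ be odd. Then every element of $\sS_\del(Z_{m,j})$ is represented by a self-equivalence.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rel} we have $\sS_\del(Z_{m,j})\cong\widetilde H_{m+j}(S^m\vee S^j;\LL)=L_j\oplus L_m$. By (S3) the two coordinates are the splitting invariants along a parallel copy of $\Delta'$ and along $\Delta$. Lemma \ref{lem:fake}, applied to the powers of the barbell diffeomorphism, gives self-equivalences $f$ with any prescribed second coordinate. If $j$ is odd then $L_j=0$ and we are done.

If $j=2$, let $\alpha\colon S^m\to Y_{m,2}$ be a homotopy equivalence. Then $s(\kappa_\alpha)=(1,0)$ by Lemma \ref{lem:pinch}. Since $\kappa_\alpha$ is freely homotopic to the identity, (S2) gives $s(\kappa_\alpha f)=(1,0)+s(f)$. This accounts for the remaining elements.
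\end{proof}

A closed manifold of dimension at least $5$ is triangulable if its Kirby--Siebenmann class lifts to an integral class; this is a special case of the criterion of \cite{GS,Mat}. So $\del Z$ is triangulable whenever $\dim Z\geq6$ and $H^5(Z;\Z)$ is torsion-free. This covers all the non-smooth manifolds $Z$ below.

\begin{proof}[Proof of Lemma \ref{lem:chamber1}]
For odd $n\geq7$ take $Z_{4,n-4}$, and for $n\equiv2$ mod $4$ take $Z_{n-2,2}$. These are rigid by Lemma \ref{lem:barbell}, and $\pi$-rigid because they are simply connected. The required sphere is $\{*\}\times S^j\subset\del D^m\times S^j$.

For $n=4k\geq8$, let $\Sigma$ be a hyperbolic integral homology $3$-sphere and put $j=n-4$. Apply Lemma \ref{lem:fake}, with $m=4$, to the disc $\{*\}\times\Delta'$ in $Z_0=\Sigma\times\sB_{1,j}$. This gives a chamber $Z\simeq\Sigma\times(S^1\vee S^j)$. By Lemma \ref{lem:rel},
\[
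\sS_\del(Z)\cong H_{n+1}\bigl(\Sigma\times(D^{j+1},S^j);\LL\bigr)=H_4(\Sigma;\LL)=L_4\oplus L_1=\Z.
\]
Take $F=\Sigma\times\Delta$, and let $\Phi$ be the product of $\id_\Sigma$ with a power of the barbell diffeomorphism. By Lemma \ref{lem:fake} the homomorphism $\spl(-,F)\colon\sS_\del(Z)\to L_4=\Z$ takes every value on self-equivalences. It is therefore an isomorphism, and $Z$ is rigid. The sphere $S^j$ again lies in $\del Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chamber2}]
Let $X$ be a smooth parallelisable $4$-dimensional handlebody homotopy equivalent to the complex $K$ of Lemma \ref{lem:stallings}.

For $n=4k\geq8$ put $Z:=Y_{n-2,2}\,\natural\,(X\times D^{n-4})\simeq S^{n-2}\vee K$. Lemmas \ref{lem:rel} and \ref{lem:stallings} give
\[
\sS_\del(Z)\cong L_2\oplus(U\otimes L_{n-2})=\Z/2\oplus U/2,
\]
which is not finitely generated. Every element of $U/2$ comes from some $\alpha\in\pi_2(X)$. Represent $\alpha$ by an embedded $D^{n-2}\times S^2\subset X\times D^{n-4}$ and join it to $Y_{n-2,2}$ by a tube. This gives a copy of $Z_{n-2,2}$ in $Z$, whose structure set maps onto $L_2\oplus(\alpha\otimes L_{n-2})$. By (S1) and Lemma \ref{lem:barbell}, every element of $\sS_\del(Z)$ is thus represented by a self-equivalence supported in a simply connected submanifold. Such a self-equivalence is polarised.

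For $n=5$ put $Z:=X\times S^1$. Then $\sS_\del(Z)\cong U\otimes(L_3\oplus L_2)=U/2$. Represent $\alpha\in\pi_2(X)$ by a generically immersed sphere, with regular neighbourhood $X_\alpha\simeq S^2\vee\bigvee S^1$. By Lemma \ref{lem:rel} we have $\sS_\del(X_\alpha\times S^1)\cong\Z/2$, and the generator maps to the class of $\alpha$ in $U/2$. By Lemma \ref{lem:pinch}, the self-equivalence $\kappa_\alpha\times\id_{S^1}$ of $X_\alpha\times S^1$ has non-zero splitting invariant along $F\times\{*\}$, where $F$ is a normal disc of the sphere. So it represents the generator. It is supported in a tubular neighbourhood of a circle, which paths can avoid, so its extension to $Z$ is polarised.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Theorem \ref{thmB} follows from Lemmas \ref{lem:reflect} and \ref{lem:chamber1}. It contains Theorem \ref{thmA} unless $n=5$ or $4\mid n$. In those dimensions Lemmas \ref{lem:reflect} and \ref{lem:chamber2} give a manifold $M$ with $|\sM_\pi(M)|=1$ for which $\sS(M)$ is not finitely generated. As $\sN(M)$ is finitely generated, $\im(\omega)$ is infinite.
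\end{proof}

\begin{rem}\label{rem:smooth}
In the proof of Lemma \ref{lem:chamber1} we always have $4\mid m$. Take instead a smooth $E$ with standard boundary and surgery obstruction $d\neq0$; for $m=4$ use a punctured K3 surface. With a smooth triangulation of $\del Z$, the manifold $M$ is then smooth \cite[\S17]{Dav83}, and $\im(\eta)$ and $\im(\omega)$ are still infinite. The group $\sS(M)$ is finitely generated, and $\sS(M)/\mathrm{tors}=\Z^A$ is generated by classes coming from spheres which our self-equivalences fix pointwise. By (S2) these self-equivalences act on $\Z^A$ by all the translations in $d\Z^A$. Hence $\sM(M)$ is finite.
\end{rem}

\section{Examples where $|\sM(M)|=\infty$ but $|\sM_{\Diff}(M)|<\infty$}\label{sec:smooth}

To prove Theorem \ref{thmD} we build a homotopy type in which smoothness forces a $p$-torsion class $\sL_k$ to be non-zero. When this class is non-zero, self-equivalences absorb the action of the $L$-group. When it is zero, a secondary invariant detects that action.

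\subsection*{The dimension}
Write
\[
\log\frac{z}{\tanh z}=\sum_{i\geq1}a_iz^{2i},\qquad a_i=\frac{2^{2i}(2^{2i-1}-1)B_{2i}}{i\,(2i)!},
\]
so that $a_1,\dots,a_4$ are $\frac13,-\frac7{90},\frac{62}{2835},-\frac{127}{18900}$. Let $p>7$ be a prime with $p\equiv7$ mod $8$. For $i\leq(p+1)/4$ we have $a_i\in\Zp$. Moreover $p$ divides $a_{(p+1)/4}$, because $2$ is a square mod $p$. Let $k+1$ be the least index with $p\mid a_{k+1}$, and put
\[
n:=4k+5=2q+1.
\]
Then $k\geq2$, $q\geq6$ and $n\leq p+2$. The primes $31$ and $127$ give $n=13$ and $n=17$. Each $k$ arises from only finitely many $p$, so infinitely many $n$ occur.

\subsection*{The groups}
By Leary \cite[Theorem A]{Lea}, every finite $4$-complex receives a homology isomorphism from a finite locally CAT(0) $4$-complex. Apply this to the $4$-skeleton of the standard $B\Z/p$, and call the result $BQ_1$. Let $BQ_2$ be a finite acyclic locally CAT(0) $2$-complex with $Q_2\neq1$ \cite[\S3]{Lea}. Choose $t_1\in Q_1$ generating $H_1(Q_1)$ and $1\neq t_2\in Q_2$, and set
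\[
Q:=Q_1*Q_2,\qquad t:=t_1t_2^{-1},\qquad\bar Q:=Q/\langle\!\langle t\rangle\!\rangle=Q_1*_{\Z}Q_2.
\]
The reduced homology of $Q$ is $\Z/p$ in degrees $1$ and $3$ and zero otherwise. The class $[t]$ generates $H_1(Q)$. Cap product with a generator $w\in H^2(Q)$ is an isomorphism $H_3(Q)\to H_1(Q)$. The group $\bar Q$ is perfect and CAT(0) \cite[II.11.17]{BH}, and $B\bar Q=BQ\cup_te^2$. Hence $H_3(\bar Q;\Fp)=H_3(Q;\Fp)=\Fp$.

Put $\pi:=Q\times\Gamma$ and $\bar\pi:=\bar Q\times\Gamma$. Both groups lie in $\sF$ and have $7$-dimensional classifying spaces.

\subsection*{Hirzebruch classes at $p$}
Since $n+1\leq2p-3$, the $p$-local connective symmetric $L$-spectrum splits into Eilenberg--MacLane spectra through degree $n+1$. The $L$-theory orientation of topological bundles \cite[\S16]{Ran92} therefore gives characteristic classes $\sL_i\in H^{4i}(-;\Zp)$ for $4i\leq n+1$, which refine the rational Hirzebruch classes. Symmetrisation $1+T$ is an isomorphism on $p$-local $L$-groups. By \cite[\S\S16, 18]{Ran92} and the assembly isomorphism we have the following.

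\smallskip\noindent
(L1) For a closed $n$-manifold $M$, sending $f\colon N\to M$ to $f_*(\sL(N)\cap[N])-\sL(M)\cap[M]$ gives an isomorphism $\sN(M)_{(p)}\cong\bigoplus_{i>0}H_{n-4i}(M;\Zp)$.

\smallskip\noindent
(L2) For $G=\pi,\bar\pi$ and $d=n,n+1$ there is a natural isomorphism $L^d(\Z G)_{(p)}\cong\bigoplus_iH_{d-4i}(G;\Zp)$. It takes the symmetric signature $\sigma(N)$ of a closed manifold $c\colon N\to BG$ to $c_*(\sL(N)\cap[N])$.
\smallskip

As $H^*(\mathrm{BSO};\Zp)$ is torsion-free, vector bundles satisfy
\begin{equation}\label{eq:log}
\log\sL=\textstyle\sum_ia_is_i
\end{equation}
in this range, where $s_i$ is the $i$th Newton polynomial in the Pontryagin classes.

\subsection*{The manifold}
Put $K':=K\vee S^2$ and $J:=BQ\times K'$. This is a finite $6$-complex with fundamental group $\pi$. Let $W_0$ be its parallelisable $n$-dimensional thickening \cite{Wal66}, and put $W:=W_0\times[0,1]$ and $M_0:=\del W$. The map $M_0\to W\simeq J$ is $(n-6)$-connected and has a section $\iota\colon J\to M_0$. The cofibre of $\iota$ is $W_0/\del W_0$, so by duality
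\begin{equation}\label{eq:chains}
C_*(M_0;\Z\pi)\simeq C_*(J;\Z\pi)\oplus C^{n-*}(J;\Z\pi).
\end{equation}

Let $X$ be the exterior of the link of the singularity $z_0^3+z_1^5+z_2^2+\dots+z_q^2$ in $S^n$. This link is homeomorphic to $S^{n-2}$. The manifold $X$ fibres over $S^1$ with monodromy of finite order on homology. The fibre has signature $\pm8$ and is homotopy equivalent to a wedge of eight $q$-spheres \cite{Bri,Mil}.

Define $M$ by removing from $M_0$ a tube $S^1\times D^{n-1}$ around a circle representing $t$, and inserting $X$. The homology equivalence $X\to S^1\times D^{n-1}$ extends by the identity to
\[
g\colon M\to M_0.
\]
This map is an isomorphism on $\pi_1$ and on integral homology, so it is a degree one normal map. Since $t$ dies in $\bar\pi$, it is also a $\Z\bar\pi$-homology equivalence. By (S1) its normal invariant is the image under $t$ of a generator of $H_n(S^1;\Lone)=L_{n-1}$, the generator being given by the signature of the fibre. Hence
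\begin{equation}\label{eq:LM}
\sL_i(M)=0\quad(0<i\leq k),\qquad\tau:=\sL_{k+1}(M)\cap[M]=\pm8[t]\in H_1(\pi;\Zp).
\end{equation}
Note that $\tau$ is non-zero mod $p$. We write $r\colon M\to J$ for the composite of $g$ with $M_0\to J$.

Theorem \ref{thmD} follows from three lemmas.

\begin{lem}\label{lem:exists}
$M$ is homotopy equivalent to a closed smooth manifold.
\end{lem}

\begin{lem}\label{lem:finite}
Only finitely many elements of $\sM(M)$ are smoothable.
\end{lem}

\begin{lem}\label{lem:infinite}
The set $\sM(M)$ is infinite.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:exists}]
Choose $z\in H_3(Q)$ with $w\cap z=\tau$. Let $y\in H^4(M_0)$ be the pullback of $w\times[S^2]^*\in H^4(J)$. Let $x\in H^{4k}(M_0)$ be Poincar\'e dual to $\iota_*(z\times[S^2])$. Both classes are killed by $p$. For dimension reasons $x^2=y^2=0$, and $xy\cap[M_0]=\tau$.

The stable stems have no $p$-torsion below degree $2p-3$. Moreover, for $2i<p$ the class $s_i$ evaluates to a unit of $\Zp$ on a generator of $\pi_{4i}(\mathrm{BSO})$. So the classes $s_i$ give an isomorphism of groups
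\[
[M_0,\mathrm{G/O}]_{(p)}\cong\bigoplus_{i>0}H^{4i}(M_0;\Zp).
\]
Since $a_1$ and $a_k$ are units, there is a $p$-torsion element of $[M_0,\mathrm{G/O}]$ with $a_1s_1=y$, $a_ks_k=x$ and all other $s_i=0$. By \eqref{eq:log} it gives a smooth normal map $e\colon N_0\to M_0$ with $\sL(N_0)=e^*(1+y+x+xy)$.

In $H_*(\pi;\Zp)$ the class $y\cap[M_0]$ vanishes because $n-4>7$, and $x\cap[M_0]$ vanishes because $S^2$ is null-homotopic in $B\Gamma$. By (L2) and \eqref{eq:LM}, the obstructions $\theta(e)$ and $\theta(g)$ agree after localising at $p$. Both are $p$-primary torsion. For $e$ this holds because its normal invariant vanishes once $p$ is inverted. For $g$ it holds because $\theta(g)$ comes from $H_n(BQ;\Lone)$, which is a $p$-group as $n$ is odd. Hence $\theta(e)=\theta(g)$.

A homology equivalence induces bijections on stable bundles and on the homotopy groups of their Thom spectra. So composition with $g$ is a bijection $\sN(M)\to\sN(M_0)$. Choose $e'\colon N\to M$ with $ge'$ normally bordant to $e$. Surgery obstructions are additive under composition \cite[Proposition 4.3]{Ran80}, so $\theta(e')=\theta(e)-\theta(g)=0$. We may therefore take $e'$ to be a homotopy equivalence. The stable normal bundle of $N$ is pulled back from a vector bundle over $M_0$, so $N$ is smoothable \cite{KS}.
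\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
We first describe $\sS(M)$ up to finite ambiguity. Put $U':=H_3(B\Gamma,K')=U\oplus\Z$. By Lemma \ref{lem:stallings}, the groups $H_*(B\pi,J)$ are $U'$ in degree $3$, $U'/p$ in degrees $4$ and $6$, and zero otherwise. Since $n+1=4k+6$, Lemma \ref{lem:rel} and the Atiyah--Hirzebruch spectral sequence give
\[
\bS_{n+1}(J)\cong H_6(B\pi,J)=H_3(Q)\otimes U'\cong U/p\oplus\Fp.
\]
The kernel of $r_*\colon\sS(M)\to\bS_{n+1}(J)$ is a quotient of
\[
H_{n+1}(J,M;\Lone)\cong H_{n+1}(W,\del W;\Lone)\cong H^0(J;\Lone).
\]
This group is finite, because $J$ has no rational cohomology above degree $2$.

Next let $f\colon N\to M$ be a homotopy equivalence with $N$ smooth. For $i<k$ the class $\sL_i(N)$ is pulled back from $J$, since $4i<n-6$. So products of these classes vanish in degree $4k+4$. In that degree \eqref{eq:log} therefore reads
\[
\sL_{k+1}(N)-\sL_1(N)\sL_k(N)=a_{k+1}s_{k+1}(N)\equiv0\mod p.
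\]
By (L2) and the homotopy invariance of $\sigma$, we have $\sL_{k+1}(N)\cap[N]=\tau\not\equiv0$ mod $p$. Hence $\sL_k(N)\neq0$.

By (L1) and \eqref{eq:LM}, the component of $\eta(f)$ in $H_5(M;\Zp)=H_5(J;\Zp)$ is then non-zero. Up to a unit, this component is the boundary of $r_*s(f)\in H_6(B\pi,J)$. The boundary map factors through $H_3(Q)\otimes H_2(K')$. So if $r_*s(f)=(v,b)\in U/p\oplus\Fp$, then
\begin{equation}\label{eq:nonzero}
b\neq0\qquad\text{or}\qquad\del v\neq0\in H_2(K;\Fp).
\end{equation}

Now we construct homeomorphisms of $M$. For $\alpha\in\pi_2(K)$ let $\phi_\alpha\colon K'\to K'$ be the identity on $K$ and send $S^2$ to $S^2+\alpha$. For a $2$-cell $e$ of $K$ let $\psi_e\colon K'\to K'$ be the identity outside $e$ and add a copy of $S^2$ to $e$. These maps act on $C_2(K';\Z\Gamma)$ by unipotent matrices, so they are homotopy equivalences. Their products with $\id_{BQ}$ act on $\bS_{n+1}(J)$ by
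\[
\phi_\alpha(v,b)=(v+b\alpha,b),\qquad\psi_e(v,b)=(v,b+e^*(\del v)),
\]
where $e^*$ denotes the coefficient of $e$.

Let $\phi\colon J\to J$ be one of these products. It is simple and induces the identity on $\pi$. Thickenings of $J$ of dimension greater than $12$ are classified by their stable tangent bundles \cite[\S5]{Wal66}. So $\phi$ is homotopic to a diffeomorphism $\Phi$ of $W$. After an isotopy, $\Phi|_{M_0}$ fixes the circle $t$ and acts on its tube by a map $S^1\to\mathrm O(n-1)$. The square of such a map is null-homotopic. Hence $\Phi^2|_{M_0}$ is isotopic to a diffeomorphism which is the identity on the tube. This induces an orientation preserving homeomorphism $\Psi$ of $M$ with $r\Psi\simeq\phi^2r$. By (S2),
\[
r_*s(\Psi f)=\phi_*^2\,r_*s(f).
\]

By \eqref{eq:nonzero}, applying some $\psi_e^2$ if necessary makes $b\neq0$. Since $\pi_2(K)\to U$ is onto and $p$ is odd, some $\phi_\alpha^2$ then makes $v=0$. So $N$ is the source of a structure in the finite set $r_*^{-1}(0\oplus\Fp)$.
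\end{proof}

The proof of Lemma \ref{lem:infinite} needs an invariant. It takes values in
\[
V:=H_3(\bar Q;\Fp)\otimes H_3(\Gamma;\Fp)\cong\Fp[u^{\pm1}].
\]
Let $P\colon H_6(\bar\pi;\Fp)\to V$ be the K\"unneth projection. The subgroup $\bar Q\subset\bar\pi$ is characteristic, because it is perfect and $\Gamma$ lies in a product of free groups. As $B\Gamma$ is $3$-dimensional, $P$ is the projection to the top filtration quotient in the spectral sequence of $\bar Q\to\bar\pi\to\Gamma$. So $P$ is equivariant for an action of $\Aut(\bar\pi)$ on $V$ which factors through $\Fp^\times\times\Aut(\Gamma)$.

\begin{lem}\label{lem:orbits}
The group $\Fp^\times\times\Aut(\Gamma)$ has infinitely many orbits on $V$.
\end{lem}

\begin{proof}
Identify $V$ with $H_3(\Gamma;\Fp)$. Let $V_i$ consist of the classes killed by every homomorphism from $\Gamma$ to a group of order at most $i$. The $V_i$ form a descending chain of invariant subspaces of finite codimension. It suffices to show that $\bigcap V_i=0$, since then infinitely many of the invariant sets $V_i\setminus V_{i+1}$ are non-empty.

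Let $v\neq0$, and choose $d$ with $v\notin(u^d-1)V$. Let $G_d\subset F_2\times F_2\times F_2$ be the subgroup of index $d$ containing $\Gamma$. By the Wang sequence, $v$ is non-zero in $H_3(G_d;\Fp)$. Finite index subgroups of finite products of finitely generated free groups are good in the sense of Serre \cite[\S3]{GJZ}. In particular every class in $H^3(G_d;\Fp)$ is pulled back from a finite quotient. So $v$ survives in some finite quotient.
\end{proof}

We recall the signature of \cite{LLK}. Let $N\to B\bar\pi$ be a closed oriented $n$-manifold, and suppose that

\smallskip\noindent
(a) $C_*(N;\Z\bar\pi)$ is chain equivalent to a finite free complex $D$ whose differential $D_{q+1}\to D_q$ is zero.
\smallskip

\noindent
The projection $D\to D_{\leq q}$ is natural for chain equivalences. It is a symmetric Poincar\'e pair in an essentially unique way, because $D_{\leq q}\otimes D_{\leq q}$ vanishes in degrees $\geq n$. If $N=\del Y$ over $B\bar\pi$, gluing this pair to the symmetric pair of $(Y,N)$ defines $\sigma(Y)\in L^{n+1}(\Z\bar\pi)$. The construction is algebraic, so it applies to topological manifolds. Its gluing formula and homotopy invariance \cite{LLK} say that, for an oriented homotopy equivalence $h\colon\del Y\to\del Y'$ over $B\bar\pi$,
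\begin{equation}\label{eq:glue}
\sigma(Y\cup_h-Y')=\sigma(Y)-\sigma(Y').
\end{equation}
For $\sigma\in L^{n+1}(\Z\bar\pi)$ we write $\sigma_6\in H_6(\bar\pi;\Fp)$ for the mod $p$ reduction of its degree $6$ component under (L2).

\begin{defn}
Let $c\colon N\to B\bar\pi$ satisfy (a) and the following conditions:
\begin{enumerate}
\item[(b)] $(N,c)$ bounds an oriented manifold $(Y,c)$;
\item[(c)] $\sL_k(N)=0$;
\item[(d)] $Pc_*H_6(N;\Fp)=0$.
\end{enumerate}
Choose a lift $\lambda\in H^{4k}(Y,N;\Fp)$ of the reduction of $\sL_k(Y)$, and put
\[
\rho(N,c):=P\bigl(\sigma(Y)_6-c_*(\lambda\cap[Y])\bigr)\in V.
\]
\end{defn}

This is well defined. Changing $\lambda$ changes $\lambda\cap[Y]$ by a class from $H_6(N;\Fp)$, which does not matter by (d). Given a second null-bordism $Y'$, the class $\sL_k(Y\cup-Y')$ restricts to zero on $N$. It is therefore the sum of lifts $\lambda$ and $\lambda'$ on the two halves. By \eqref{eq:glue}, and (L2) applied to $Y\cup-Y'$, the two values of $\rho$ agree. By construction, $\rho(-N,c)=-\rho(N,c)$, and $\rho(N,\beta c)=\beta_*\rho(N,c)$ for $\beta\in\Aut(\bar\pi)$.

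\begin{proof}[Proof of Lemma \ref{lem:infinite}]
We first check that $\rho$ is defined for $M$ with its natural map to $B\bar\pi$. Condition (a) follows from \eqref{eq:chains}, since $q\geq6$ and $g$ is a $\Z\bar\pi$-homology equivalence. For (b), note that $M$ is bordant to the disjoint union of $M_0=\del W$ and $X\cup(S^1\times D^{n-1})$. The latter is obtained from $S^n$ by a surgery and maps trivially to $B\bar\pi$, so it bounds. Condition (c) is part of \eqref{eq:LM}. Condition (d) holds because the map factors through $B\bar Q\times K'$ and $H_3(K';\Fp)=0$.

For $\mu\in L_{n+1}(\Z\pi)$ let $h\colon N_\mu\to M$ be the structure $\omega(\mu)$. Attach the normal bordism realising $\mu$ to a null-bordism $Y$ of $M$. This gives a null-bordism $Y_\mu$ of $N_\mu$ and a degree one map $Y_\mu\to Y$ which extends $h$ and preserves stable normal bundles. So $N_\mu$ satisfies (a)--(d), and we may use the pullback of $\lambda$ on $Y_\mu$. The normal map $Y_\mu\cup_h-Y\to Y\cup-Y$ has surgery obstruction the image $\bar\mu\in L_{n+1}(\Z\bar\pi)$ of $\mu$. Hence \eqref{eq:glue} gives
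\[
\rho(N_\mu)=\rho(M)+P\bigl(((1+T)\bar\mu)_6\bigr).
\]
By Lemma \ref{lem:stallings}, the subgroup $H_3(Q)\otimes H_3(\Gamma)\subset H_6(\pi)$ maps onto $V$. So by (L2), $\rho(N_\mu)$ takes every value in $V$.

Finally we show that the quotient $\bar\pi$ of $\pi$ is determined by the homotopy type. The universal cover of $J$ is homotopy equivalent to a $2$-complex, so $H_q(M_0;\Z\pi)=0$ by \eqref{eq:chains}. Hence $H_q(M;\Z\pi)$ is the surgery kernel of $g$, namely
\[
H_q(M;\Z\pi)\cong\Z\pi\otimes_{\Z\langle t\rangle}\Z^8,
\]
where $t$ acts on $\Z^8$ with finite order. For $\gamma\in\pi$, some positive power of $\gamma$ fixes a non-zero element of this module if and only if some positive power of $\gamma$ is conjugate into $\langle t\rangle$. This happens if and only if $\gamma$ itself is conjugate into $\langle t\rangle$. Indeed, $\Gamma$ is torsion-free, and in the free product $Q$ every non-trivial power of $t=t_1t_2^{-1}$ has centraliser $\langle t\rangle$. These elements $\gamma$ generate the kernel of $\pi\to\bar\pi$.

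A homeomorphism $N_\mu\to N_{\mu'}$ therefore induces an automorphism $\beta$ of $\bar\pi$, and $\rho(N_{\mu'})=\pm\beta_*\rho(N_\mu)$. By Lemma \ref{lem:orbits}, the manifolds $N_\mu$ fall into infinitely many homeomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $N\simeq M$ be a smooth manifold as in Lemma \ref{lem:exists}. Then $\sM(N)=\sM(M)$ is infinite by Lemma \ref{lem:infinite}. A closed manifold of dimension at least $5$ has only finitely many smooth structures up to diffeomorphism \cite[Essays IV and V]{KS}. So $\sM_{\Diff}(N)$ is finite by Lemma \ref{lem:finite}.
\end{proof}

\end{document}
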